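# Clustering rate and scaling limit of the four color cyclic particle system in one dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the four color cyclic particle system on $\mathbb Z$, started from a symmetric law with independent color differences. Foxall and Lyu asked whether the density of interfaces is asymptotic to a power of $t$. We prove that $t^{1/3}$ times this density converges, and we give a variational formula for the limit. We also identify the scaling limit of the system as the total variation regularization of a Brownian motion. The limiting constant is positive when moving interfaces are initially rare enough, and whenever it is positive the moving interfaces have density of order $t^{-2/3}$. For the uniform initial law we prove the convergence, but positivity of the constant remains open.

## 1. Introduction

Let $E=\mathbb Z+\frac12$ index the edges of $\mathbb Z$, and give each edge $e$ two independent rate one Poisson clocks $U^+(e)$ and $U^-(e)$. The *four color cyclic particle system* (CPS) of Bramson and Griffeath [3] is the following process of colorings $X_t:\mathbb Z\to\mathbb Z_4$. When $U^+(e)$ rings, the site $e-\frac12$ gives its color to $e+\frac12$, provided that $X(e-\frac12)=X(e+\frac12)+1$. The clock $U^-(e)$ acts in the opposite direction. Put
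$$dX_t(e)=X_t(e+\tfrac12)-X_t(e-\tfrac12)\in\{-1,0,1,2\}\pmod 4 .$$
Differences $\pm1$ are moving interfaces, which we call *movers*. Differences $2$ are static interfaces, called *blockades*. Their densities are
$$\mathtt p(t)=\mathbb P(|dX_t(e)|=1),\qquad \mathtt q(t)=\mathbb P(dX_t(e)=2),\qquad \mathtt r(t)=\mathtt p(t)+\mathtt q(t).$$

Fix $0<a\le\frac14$ and $0\le b\le 1-2a$. Throughout, $X_0(0)$ is uniform, and the differences $dX_0(e)$ are i.i.d. and independent of $X_0(0)$. They take the values $-1,1,2$ with probabilities $a,a,b$. The uniform product measure is the case $a=b=\frac14$.

For the uniform measure, Foxall and Lyu [6] showed that $\mathtt r(t)\to0$, and asked whether $\mathtt r(t)\sim Ct^{-\alpha}$ for some $C,\alpha>0$. Our formula for the asymptotics uses the functional
$$\Phi_{L,\lambda}(f)=\min_g\Big\{\frac12\int_0^L(g-f)^2+\lambda\,\mathrm{TV}(g)\Big\},$$
where $\mathrm{TV}(g)$ is the total variation of $g$ on $(0,L)$. Let $\Phi^*_{L,\lambda}(f)$ be the same minimum with the boundary cost $\lambda|g(0+)-f(0)|+\lambda|g(L-)-f(L)|$ added. Let $\beta$ be a standard two-sided Brownian motion. Then $\mathbb E\Phi_{L,1}(\beta)$ is positive and superadditive in $L$, and it is bounded by the subadditive function $\mathbb E\Phi^*_{L,1}(\beta)$. Hence
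$$\gamma:=\lim_{L\to\infty}L^{-1}\,\mathbb E\,\Phi_{L,1}(\beta)\in(0,\infty).$$

In Section 3 we define a height function $h_t:\mathbb Z\to\mathbb Z$. Its increment across an edge is $\pm|dX_t(e)|$, with a sign given by the parity of the colors.

**Theorem 1.** *The limit*
$$\sigma^2=\lim_{t\to\infty}\lim_{n\to\infty}n^{-1}\operatorname{Var}\big(h_t(n)-h_t(0)\big)$$
*exists and is finite, and the following hold.*

*(i) The interface density satisfies*
$$\lim_{t\to\infty}t^{1/3}\,\mathbb P\big(X_t(x)\ne X_t(x+1)\big)=\frac{2^{1/3}}{3}\,\gamma\,\sigma^{4/3}.$$

*(ii) If $\sigma>0$, then $t^{2/3}\mathtt p(t)$ stays bounded away from $0$ and $\infty$ for $t\ge1$.*

*(iii) Let $\sigma_0^2=2(a+b)^2/a$. There is an absolute constant $C$ such that $|\sigma-\sigma_0|\le C(1+\sigma_0^2)^{1/50}$. In particular, $\sigma>0$ whenever $(a+b)^2/a$ exceeds an absolute constant.*

For the initial laws in (iii), this answers the question of Foxall and Lyu affirmatively, with $\alpha=1/3$. For the uniform measure it reduces the exponent $1/3$ to the positivity of a single number, which we have not been able to prove.

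The constant $\gamma$ comes from a scaling limit. For an integer $L$, cut $\mathbb R$ into intervals of length $L$ at an independent uniform offset. Let $g_L$ be the function that equals, on each interval, the minimizer in $\Phi^*_{L,1/2}(\sigma\beta)$.

**Theorem 2.** *As $L\to\infty$, $g_L$ converges in law in $L^2_{\rm loc}(\mathbb R)$ to a random function $g$. With $\ell=\lceil t^{2/3}\rceil$, the functions $y\mapsto\ell^{-1/2}h_t(\lfloor\ell y\rfloor)$ converge in law to $g$ as $t\to\infty$.*

Section 2 discusses earlier work and open problems. Section 3 describes the edge particles and derives the equation for $h_t$ on which the paper rests. Section 4 contains the proofs of the theorems.

## 2. Related works and further questions

### 2.1. Cyclic systems on $\mathbb Z$

Bramson and Griffeath [3] proved that, from the uniform measure, the CPS on $\mathbb Z$ fluctuates with three or four colors and fixates with five or more. The clustering theorem of [6] rests on the ergodic theorem and gives no rate. Fisch [5] found the exact rate $t^{-1/2}$ for the three color cyclic cellular automaton, in which interfaces never change direction.

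The exponents in Theorem 1 were predicted by Frachebourg, Krapivsky and Ben-Naim [7], from scaling arguments and simulations. They found domains of length $t^{1/3}$ and a second length scale $t^{2/3}$. We know of no earlier proof of these predictions for any initial law.

Theorem 1 also bears on one step of [6]. Lemma 4.1 there asserts that $\mathtt p(t)\ge\mathtt q(t)$. Its proof counts at most one blockade per mover, whereas a mover survives a reflection and can destroy many blockades. Whenever $\sigma>0$ we have $\mathtt p(t)/\mathtt q(t)\to0$. The four color clustering theorem of [6] is nevertheless true, as it follows from Theorem 1(i). We use no estimate from [6].

### 2.2. Total variation regularization

The functional $\Phi$ was introduced by Rudin, Osher and Fatemi [10] for removing noise from images. In one dimension its minimizer agrees with the solution at time $\lambda$ of the total variation flow $\partial_th=\partial_x\operatorname{sign}(\partial_xh)$; see [8] and the references there. We do not use this equivalence, but it explains the result. Proposition 3.1 shows that $h_t$ solves a lattice version of the flow exactly, apart from a martingale and a source term. Movers play the part of the local extrema, which the flow erodes. This connection appears to be new.

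Several of our tools are borrowed. Virtual particles are used as in [6]. The comparison of free and fixed boundary conditions is standard in stochastic homogenization [4]. Proposition 4.8 adapts the idea, from Sparre Andersen's fluctuation theory [11], of splitting a path at its maximum. It is a rigorous form of part of the two-scale heuristic of Ben-Naim, Redner and Krapivsky [1].

### 2.3. Further questions

**Question 1.** Is $\sigma>0$ when $a=b=\frac14$?

The simulations in [7] suggest that it is. By Lemma 4.1, $\sigma$ is within $Ct^{-1/500}$ of the corresponding quantity at time $t$. A positive answer is therefore equivalent to an inequality at a single finite time, although our constants are too poor to check it.

**Question 2.** Is $\sigma=0$ when $b=0$ and $a$ is small?

We expect so, because long streams of movers should then remove the few blockades that are created. If this is right, any solution of Question 1 must be quantitative. The three color system, with predicted exponent $3/4$, is not treated here.

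## 3. Embedded particle system

From now on $C$ and $c$ denote positive constants that do not depend on $a$, $b$ or $t$, unless we say otherwise. Subscripts show further dependence.

### 3.1. Evolution of edge particles

The values $-1,1,2$ of $dX_t$ are particles of types $\mathbf r,\mathbf l,\mathbf b$, and the value $0$ is a vacancy. When $U^+(e)$ rings, an $\mathbf r$ on $e$ jumps to $e+1$. The result depends on the content of $e+1$.

- (Move) If it is vacant, it now holds the $\mathbf r$.
- (Reflect) If it holds a $\mathbf b$, the blockade is destroyed and the mover becomes an $\mathbf l$.
- (Annihilate) If it holds an $\mathbf l$, both movers are removed.
- (Blockade creation) If it holds an $\mathbf r$, both movers are removed and a $\mathbf b$ appears on $e+1$.

The rules for $\mathbf l$ are the mirror image. We call the last two events *meetings*.

A mover keeps its identity when it reflects. Movers are never created and never cross each other, and no mover passes a blockade without destroying it. In particular, $\mathtt p$ is nonincreasing, and meetings during $[s,t]$ have density $(\mathtt p(s)-\mathtt p(t))/2$.

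The *density* of a translation invariant class of movers is their expected number per edge. By mass transport, it does not depend on the time at which their positions are read.

### 3.2. Virtual particles

A *virtual* $\mathbf r$ jumps from $e$ to $e+1$ at each ring of $U^+(e)$ and ignores all other particles. A virtual $\mathbf l$ is defined symmetrically. Virtual particles of one type are independent Poisson walks until two of them coincide, and those two stay together afterwards. We use three facts.

**(V1)** A mover follows a virtual particle until it reflects or is removed. It never overtakes a virtual particle of either type in that particle's direction of motion.

**(V2)** Run the system in isolation on an interval. It agrees with the full system between the virtual $\mathbf r$ and the virtual $\mathbf l$ that start on the two edges bordering the interval. Thus a function of the colors in $[x,y]\times[0,t]$ equals, with probability $1-Ce^{-cn}$, its isolated version on $[x-n,y+n]$, for any $n\ge2t$.

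**(V3)** Let $\Omega_t$ be the event that every virtual particle started in $[-t^2,t^2]\times[0,2t]$ travels a distance within $(1+\sqrt d)\log^2t$ of $d$ in time $d$, for all $d\le2t$. Then $\mathbb P(\Omega_t^c)\le Ct^{-10}$. On $\Omega_t$, for large $t$, the distance lies in $[d/2,2d]$ when $d\ge t^{1/10}$.

Facts (V1) and (V2) follow by induction over the rings. For (V3), apply Poisson tail bounds and a union bound to integer starting times and durations. Other starting times are handled by comparison with virtual particles started at the two adjacent integer times.

### 3.3. Charge

Let $\eta_t(x)=(-1)^{X_t(x)}$. If $e$ holds a mover, let $\hat\eta_t(e)$ be the value of $\eta_t$ at the invading endpoint of $e$. Otherwise let it be the common value at the two endpoints. The *charge* of $e$ is
$$\chi_t(e)=|dX_t(e)|\,\hat\eta_t(e).$$

Suppose that a mover of charge $\theta$ jumps. The following table shows what happens on the target edge.

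| Event | Charge of target before | Charge of target after | Excess |
|---|---|---|---|
| Move | $0$ | $\theta$ | $0$ |
| Reflect | $-2\theta$ | $-\theta$ | $0$ |
| Annihilate | $\theta$ | $0$ | $-2\theta$ |
| Blockade creation | $-\theta$ | $2\theta$ | $2\theta$ |

Thus charge is conserved except at meetings. Let $c_t(e)$ be the sum of the excesses on $e$ up to time $t$, and put $w_t=\chi_0+c_t$. Let $v_t(x)$ be the charge carried leftwards across the site $x$ by time $t$, minus the charge carried rightwards.

For a function $f$ on sites or on edges, write $\nabla f(z)=f(z+\frac12)-f(z-\frac12)$. Define $W_t$ by $W_t(0)=0$ and $\nabla W_t=w_t$. The *height function* is $h_t=W_t+v_t$, so that
$$\nabla h_t=w_t+\nabla v_t=\chi_t .$$
Finally, set
$$Z_t(e)=\int_0^t\hat\eta_s(e)\,ds,\qquad \Pi(t)=\int_0^t\mathtt p(s)\,ds .$$

**Proposition 3.1.** *We have $v_t=\frac12\nabla Z_t+Y_t$, where $\mathbb E\,Y_t(x)^2=\Pi(t)$. Moreover,*
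$$\mathbb E\big[\,t|\chi_t(e)|-Z_t(e)\chi_t(e)\big]\le2\Pi(t).$$

*Proof.* A mover that is about to cross $x$ has charge $-\eta(x)$. So $v(x)$ has jumps of size one and drift
$$\eta(x)\big(\mathbf 1\{\mathbf r\text{ on }x-\tfrac12\}-\mathbf 1\{\mathbf l\text{ on }x+\tfrac12\}\big).$$
Now $\hat\eta(x+\frac12)=\eta(x)$ unless $x+\frac12$ holds an $\mathbf l$, and $\hat\eta(x-\frac12)=\eta(x)$ unless $x-\frac12$ holds an $\mathbf r$. Hence the drift equals $\frac12\nabla\hat\eta(x)$. The expected jump rate at time $s$ is $\mathtt p(s)$. This proves the first claim, with $Y(x)$ the compensated martingale.

The second random variable equals $|\chi_t|\int_0^t(1-\hat\eta_s\hat\eta_t)\,ds$. It is at most $2t$ if $e$ holds a mover. It is at most $4\tau$ if $e$ holds a blockade that has been there since time $\tau$. Blockades created during $(s,t]$ have density at most $(\mathtt p(s)-\mathtt p(t))/2$. The expectation is therefore at most
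$$2t\,\mathtt p(t)+2\int_0^t(\mathtt p(s)-\mathtt p(t))\,ds=2\Pi(t).\qquad\blacksquare$$

For a stationary field $f$ on edges, define
$$\|f\|_*=\sup_{n\ge1}n^{-1/2}\Big\|\sum_{0<e<n}f(e)\Big\|_2 .$$
The initial charge is centered and has variance $2a+4b$. Its covariance at distance $n\ge1$ is $4b^2(1-4a)^{n-1}$. These covariances are nonnegative, and summing them gives
$$\|\chi_0\|_*^2=\lim_{n\to\infty}n^{-1}\mathbb E\,W_0(n)^2=2a+4b+2b^2/a=\sigma_0^2 .$$

## 4. Proofs of Theorems 1 and 2

The proofs rest on three lemmas. The first says that late meetings produce almost no charge on large scales. Put
$$\alpha_0=\tfrac12+\tfrac1{400},\qquad K_0=(1+\sigma_0^2)^{1/50}.$$

**Lemma 4.1.** *For $t'\ge t\ge1$,*
$$\mathtt p(t)\le CK_0t^{-\alpha_0},\qquad\|c_t\|_*\le CK_0,\qquad\|c_{t'}-c_t\|_*\le CK_0t^{-1/500}.$$

The second says that $h_t$ nearly solves a variational problem. Call a field $u$ on $\mathbb Z$ *admissible* if it is square integrable and jointly stationary with the process. It may use additional randomness. Define
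$$\mathcal E_{t,\lambda}(u)=\mathbb E\Big[\tfrac12u(0)^2+\lambda\,\big|w_t(\tfrac12)+\nabla u(\tfrac12)\big|\Big].$$

**Lemma 4.2.** *For every admissible $u$,*
$$\mathcal E_{t,t/2}(v_t)+\tfrac14\|u(0)-v_t(0)\|_2^2\le\mathcal E_{t,t/2}(u)+2\Pi(t).$$
*For $t\ge1$ it follows that*
$$\tfrac12\mathbb E\,v_t(0)^2+\tfrac t2\,\mathbb E|\chi_t(e)|\le C(1+\|w_t\|_*^2)\,t^{2/3}+2\Pi(t).\tag{1}$$

The third lemma evaluates this problem asymptotically. Write $\ell=\lceil t^{2/3}\rceil$ and $\tilde f(y)=\ell^{-1/2}f(\lfloor\ell y\rfloor)$.

**Lemma 4.3.**

*(i) The limit $\sigma_t=\lim_n n^{-1/2}\|W_t(n)\|_2$ exists, and it converges to some $\sigma$ as $t\to\infty$. If $n=n(t)\to\infty$, then $n^{-1/2}W_t(\lfloor n\,\cdot\rfloor)$ converges in law to $\sigma\beta$. The convergence holds jointly in $L^2_{\rm loc}$ and for finite-dimensional distributions, and second moments converge.*

*(ii) For each $\lambda>0$, $\ \ell^{-1}\inf_u\mathcal E_{t,\lambda t}(u)\to\varphi(\lambda):=\gamma\sigma^{4/3}\lambda^{2/3}$.*

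*(iii) For each integer $L$ there are admissible fields $u_{t,L}$ such that $\tilde W_t+\tilde u_{t,L}$ converges in law to $g_L$, and*
$$\lim_{L\to\infty}\limsup_{t\to\infty}\ell^{-1}\mathcal E_{t,t/2}(u_{t,L})=\varphi(\tfrac12).$$

We first deduce the theorems from these lemmas. The upper bound in Theorem 1(ii) uses two of the later propositions, and is proved at the end.

**Proof of Theorem 1, except the upper bound in (ii).** The field $h_t-W_t=v_t$ is stationary and square integrable. So the $\sigma$ of Lemma 4.3 is the one in the theorem. Part (iii) follows from $|\sigma_t-\sigma_0|\le\|c_t\|_*\le CK_0$.

For (i), Lemma 4.2 gives, for every $\lambda>0$,
$$\inf_u\mathcal E_{t,\lambda t}(u)\le\mathcal E_{t,\lambda t}(v_t)\le\inf_u\mathcal E_{t,t/2}(u)+2\Pi(t)+(\lambda-\tfrac12)\,t\,\mathbb E|\chi_t(e)| .$$
By Lemma 4.1, $\Pi(t)=O(t^{1/2})$, and by (1) the quantity $t^{1/3}\mathbb E|\chi_t(e)|$ is bounded. Let $x$ be one of its limit points. Dividing by $\ell$ and using Lemma 4.3(ii), we obtain
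$$\varphi(\lambda)\le\varphi(\tfrac12)+(\lambda-\tfrac12)x\qquad\text{for all }\lambda>0 .$$
Hence $x=\varphi'(\frac12)=\frac23\,2^{1/3}\gamma\sigma^{4/3}$. Since $\mathbb E|\chi_t(e)|=2\mathtt r(t)-\mathtt p(t)$ and $\mathtt p(t)=o(t^{-1/3})$, part (i) follows.

Now suppose that $\sigma>0$. By (1), $\tilde v_t$ has bounded second moment. Also, $\beta(L)>\max(\beta(0),\beta(2L))$ with probability $\frac14$. So for a large fixed integer $L$ and all large $t$,
$$\mathbb P\big(h_t(L\ell)>\max(h_t(0),h_t(2L\ell))\big)\ge\tfrac15 .$$
On this event $[0,2L\ell]$ contains charges of both signs. Then $\eta_t$ is not constant there, so the interval contains a mover. Thus $2L\ell\,\mathtt p(t)\ge\frac15$, which gives the lower bound in (ii). $\blacksquare$

**Proof of Theorem 2.** By Lemma 4.2 and Lemma 4.3(ii) and (iii),
$$\lim_{L\to\infty}\limsup_{t\to\infty}\ell^{-1}\|u_{t,L}(0)-v_t(0)\|_2^2=0 .$$
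Let $\rho$ be the Prokhorov distance between laws on $L^2_{\rm loc}$. By stationarity and Lemma 4.3(iii),
$$\lim_{L\to\infty}\limsup_{t\to\infty}\rho(\tilde h_t,g_L)=0 .$$
Hence both families of laws are Cauchy. By completeness they converge, and the limits agree. $\blacksquare$

We turn to the lemmas. Lemma 4.2 does not depend on the other two.

**Proof of Lemma 4.2.** Drop the index $t$. Since $|Z|\le t$,
$$\tfrac t2|w+\nabla u|\ge\tfrac12Z\chi+\tfrac12Z\,\nabla(u-v).$$
Take expectations, sum by parts using stationarity, and apply Proposition 3.1. This gives
$$\tfrac t2\,\mathbb E|w+\nabla u|\ge\tfrac t2\,\mathbb E|\chi|-\Pi-\mathbb E[(v-Y)(u-v)].$$
Therefore
$$\mathcal E_{t,t/2}(u)-\mathcal E_{t,t/2}(v)\ge\tfrac12\|u-v\|_2^2+\mathbb E[Y(u-v)]-\Pi\ge\tfrac14\|u-v\|_2^2-2\Pi .$$

For (1), take $u(x)=\ell^{-1}\sum_{j=0}^{\ell-1}(W(x+j)-W(x))$. Then $\|u\|_2\le\|w\|_*\ell^{1/2}$. Moreover, $w+\nabla u$ is an average of $\ell$ consecutive values of $w$, so $\mathbb E|w+\nabla u|\le\|w\|_*\ell^{-1/2}$. $\blacksquare$

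**Proof of Lemma 4.3, assuming Lemma 4.1.** (i) We use [2, Theorem 21.1], which states the following. Let $f_n$ be a centered, square integrable, stationary function of a $\phi$-mixing sequence with $\sum\phi_n^{1/2}<\infty$. Suppose that $f_0$ can be approximated by functions of the coordinates in $[-k,k]$ with $L^2$ errors summable in $k$. Then the partial sums have a finite asymptotic variance, and they satisfy the invariance principle if that variance is positive.

Fix $T$. The sequence $X_0$ is a stationary, irreducible, aperiodic finite Markov chain, and the clocks are i.i.d. The field $w_T$ is centered by color shift symmetry, and (V2) supplies the approximations. So $\sigma_T$ exists and $n^{-1/2}W_T(\lfloor n\,\cdot\rfloor)$ converges to $\sigma_T\beta$. When $\sigma_T=0$, this is simply convergence to zero in mean square.

By Lemma 4.1, $\sup_{t\ge T}\|w_t-w_T\|_*\to0$ as $T\to\infty$. Part (i) follows.

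(ii) and (iii). Fix an integer $L$, and let $\lambda_t=\lambda t\ell^{-3/2}$, so that $\lambda_t\to\lambda$. For admissible $u$, use $\tilde W_t+\tilde u$ as a competitor on $(0,L)$. This gives
$$\ell^{-1}\mathcal E_{t,\lambda t}(u)\ge L^{-1}\,\mathbb E\,\Phi_{L,\lambda_t}(\tilde W_t).$$

For the converse, cut $\mathbb Z$ into blocks of length $L\ell$ at an independent uniform offset. On each block take the minimizer in $\Phi^*_{L,\lambda_t}(\tilde W_t)$, which is unique by strict convexity. It is constant on cells of length $1/\ell$, because averaging over cells does not increase the cost.

Write the glued function as $\tilde W_t+\tilde u_{t,L}$. Adding a constant to the datum adds the same constant to the minimizer, so $u_{t,L}$ is admissible. The jump between two blocks is paid for by their boundary costs. Hence
$$\ell^{-1}\mathcal E_{t,\lambda t}(u_{t,L})\le L^{-1}\,\mathbb E\,\Phi^*_{L,\lambda_t}(\tilde W_t).$$

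Both minima are continuous in $\lambda$, in $f\in L^2$, and in the endpoint values of $f$. By strong convexity, so are the minimizers. Taking $g=0$ bounds both minima by $\frac12\|f\|_{L^2}^2+\lambda|f(0)|+\lambda|f(L)|$, which is uniformly integrable by (i). So the two expectations converge to those for $\sigma\beta$. For $\lambda=\frac12$, the glued function converges in law to $g_L$.

Truncating a competitor to the range of $f$ shows that $\Phi^*\le\Phi+2\lambda\operatorname{osc}f$. For $f=\sigma\beta$, the last term has mean $O(\sqrt L)$. Finally, Brownian scaling with length unit $(\lambda/\sigma)^{2/3}$ gives $L^{-1}\mathbb E\Phi_{L,\lambda}(\sigma\beta)\to\varphi(\lambda)$; the case $\sigma=0$ is trivial. Letting $L\to\infty$ completes the proof. $\blacksquare$

It remains to prove Lemma 4.1. The next two propositions convert a bound on $\mathtt p$ into a bound on $c_t$. Both assume that, for some $K\ge1$ and $\alpha\in[0,\frac23]$,
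$$\mathtt p(t)\le Kt^{-\alpha}\qquad(t\ge1).\tag{2}$$
Let $N_t$ be the number of movers in $[0,\lceil t\rceil]$ at time $t$.

**Proposition 4.4.** *Under (2), $\|N_t\|_k\le C_{k,\varepsilon}Kt^{1-\alpha+\varepsilon}$ for all $t\ge1$, $k\ge3$ and $\varepsilon>0$.*

*Proof.* Let $\Lambda\ge2$ and $s\ge1$ be integers, and let $t\in[s,\Lambda s]$. By (V1), outside an event of probability $Ce^{-ct}$, $N_t$ is at most a sum of $C\Lambda$ translates of $N_s$ over consecutive blocks.

Replace these counts by their isolated versions from (V2). They depend only on the differences and clocks nearby, so they split into six independent families. Rosenthal's inequality [9] says that $\mathbb E(\sum\xi_i)^k\le C_k(\sum\mathbb E\xi_i^k+(\sum\mathbb E\xi_i)^k)$ for independent $\xi_i\ge0$. It yields
$$\mathbb EN_t^k\le C_k\Lambda\,\mathbb EN_s^k+C_{k,\Lambda}K^ks^{k(1-\alpha)}.$$
Choose $\Lambda$ with $\Lambda^\varepsilon\ge2C_k$, and iterate along the powers of $\Lambda$. Since $k(1-\alpha)\ge1$, the claim follows. $\blacksquare$

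**Proposition 4.5.** *Under (2), $\|c_{t'}-c_t\|_*\le C_\varepsilon Kt^{1/2-\alpha+\varepsilon}$ for $1\le t\le t'\le2t$. Also, $\|c_t\|_*\le C$ for $t\le1$.*

*Proof.* Let $f=c_{t'}-c_t$, so that $\|f\|_*^2\le\sum_{n\in\mathbb Z}|\mathbb Ef(e)f(e+n)|$. The variable $|f(e)|$ is at most twice the number of meetings on $e$ during $(t,t']$. It therefore has mean at most $\mathtt p(t)$, and its moments grow at most polynomially in $t$.

By stationarity, the terms with $|n|\le20t$ sum to at most
$$\frac Ct\,\mathbb E\Big(\sum_{0<e<50t}|f(e)|\Big)^2\le\frac Ct\,(\mathbb EN_t^2+1)\le C_\varepsilon K^2t^{1-2\alpha+2\varepsilon}.$$
Here we used that each meeting removes two movers. By (V1), outside an exponentially unlikely event, those movers were in $[-2t,52t]$ at time $t$.

For $n>20t$, replace $f(e)$ and $f(e+n)$ by their isolated versions on intervals of radius $n/3$. The error is at most $Ce^{-cn}$. Shifting all colors by one reverses all charges. So each version equals the value of $\eta_0$ at an endpoint of its interval, multiplied by a function of the differences and clocks inside. The product of the values of $\eta_0$ at two sites at distance $j$ has mean $(1-4a)^j$. Hence
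$$|\mathbb Ef(e)f(e+n)|\le2\,\mathtt p(t)^2(1-4a)^{n/4}+Ce^{-cn}.$$
Since $\mathtt p(t)\le2a$, these terms sum to at most $C\mathtt p(t)+Ce^{-ct}\le CK^2t^{1-2\alpha}$.

For $f=c_t$ with $t\le1$, the same argument applies with the split at $|n|=20$. $\blacksquare$

To sum Proposition 4.5 over dyadic times we need $\alpha>\frac12$. Diffusive coalescence alone gives only $\alpha=\frac12$. We gain the extra power in three steps. If movers are too numerous, they travel in trains. Trains do not turn around. Long straight runs are rare.

Fix a large $t$, and call the movers alive at time $2t$ *survivors*. They have density $\mathtt p(2t)$, and by stationarity they form a bi-infinite sequence if there are any. For a survivor $z_0$, let $z_{-2}<z_{-1}<z_0<z_1<z_2$ be the neighboring survivors. The *span* of $z_0$ is the moving interval $[z_{-2},z_2]$. No particle enters or leaves a span.

Given an integer $M$, an *$\mathbf l$-train* during a time interval is a set of at most $M$ consecutive particles, all of which have type $\mathbf l$ throughout that interval. An $\mathbf r$-train is defined in the same way.

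**Proposition 4.6.** *Let $s\le t$, $M,B\ge1$ and $D\ge t^{1/10}$ satisfy $300DM(B+M)\le s$. Put $A=s/M$. Outside a class of density at most*
$$C\Big(\frac{\mathtt p(s)}M+\frac{\mathtt r(s)}B+\frac MD\Big),$$
*every survivor $z_0$ has the following property. For one of the times $\tau=s+(j+\frac14)A$, $0\le j<M$, either the particles from $z_{-2}$ to $z_0$ form an $\mathbf l$-train during $[\tau,\tau+A/2]$, or those from $z_0$ to $z_2$ form an $\mathbf r$-train during that interval.*

*Proof.* Every point lies in at most five spans. By Markov's inequality we may discard a class of the stated density and assume the following:

- At time $s$ the span contains at most $M$ movers and at most $B$ blockades.
- The span has length at most $D$ at each time $s+jA$, $0\le j<M$.
- The event $\Omega_t$, centered at $z_0$, holds.

At most $M/2$ meetings occur in the span after time $s$. So there is a window $[\tau_0,\tau_0+A]$, with $\tau_0=s+jA$, in which none occurs. Let $[x_-,x_+]$ be the span at time $\tau_0$. It contains at most $B+M$ blockades.

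While $z_0$ stays in $[x_-,x_+]$, each of its straight runs lasts less than $3D$. Each of its reflections destroys one of these blockades. So $z_0$ leaves $[x_-,x_+]$ at a time
$$\tau_1\le\tau_0+3D(B+M+1)\le\tau_0+A/40 .$$
Suppose that it leaves on the left; the other case is symmetric.

All blockades of the span lie to the right of $x_-$. Hence, from time $\tau_1$ to the end of the window, there is no blockade between $z_{-2}$ and $z_0$, and $z_0$ has type $\mathbf l$. At time $\tau_1$ the distance from $z_{-2}$ to $z_0$ is at most $A/20$. By (V1) and (V3), it stays below $A/10$ for the rest of the window.

Suppose that a mover in $[z_{-2},z_0)$ has type $\mathbf r$ at some time in $[\tau_1,\tau_0+3A/4]$. It can neither reflect nor be removed during the window. But $z_0$ travels at least $A/8$ to the left in the next $A/4$ units of time, so the two would cross. This contradiction proves the claim. $\blacksquare$

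A train could turn around if its members created blockades for one another. We show next that this needs two nearly simultaneous meetings, which is unlikely.

**Proposition 4.7.** *Let $0<\delta\le\frac1{200}$, $s=t^{1-\delta}$, $M=\lceil t^{2\delta}\rceil$ and $A=s/M$. Consider the survivors $z_0$ for which the $\mathbf l$-train alternative of Proposition 4.6 holds for some $\tau$, and $z_{-1}$ reflects during $[\tau,t]$. Their density is at most $C_\delta\,(\mathtt p(s)/M+t^{-3/5})$.*

*Proof.* Let $G=t^{4/5}$. Use Markov's inequality on a time grid of mesh $G/16$, and (V1) and (V3) between grid times. After discarding a class of density $Ct/G^2=Ct^{-3/5}$, we may assume that $\Omega_t$ holds and that the span has length at most $G$ throughout $[s,2t]$.

Call a particle *inner* if it lies strictly between $z_{-2}$ and $z_0$. Let $\zeta\le t$ be the first reflection time of $z_{-1}$ after $\tau$. During $[\tau,\zeta]$, the mover $z_{-1}$ travels at least $3G/2$ to the left in every period of length $3G$. So during $[\tau,\zeta]$, no inner blockade lasts for time $3G$, and neither $z_0$ nor an inner mover keeps type $\mathbf r$ for time $3G$. Up to time $\zeta+3G$, the same statements hold with $6G$ in place of $3G$. All inner blockades are created after time $\tau+A/2$.

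At time $\zeta$, the mover $z_{-1}$ destroys an inner blockade. A second inner blockade is destroyed during $[\zeta-3G,\zeta+3G]$. Indeed, if $z_0$ has type $\mathbf r$ at time $\zeta$, then it reflected at an inner blockade within the previous $3G$ units of time. Otherwise $z_{-1}$ and $z_0$ approach each other, and since both survive, one of them must reflect within time $3G$.

It follows that two inner blockades are created within $12G$ of each other, by time $\zeta+3G$. Let $\theta<\theta'$ be such a pair of creation times, with $\theta'$ as small as possible.

We claim that none of the four movers in these two meetings has reflected since time $\tau$. If one has, then either it has reflected twice, or both it and its partner have type $\mathbf r$ when they meet. In both cases, inner movers made two reflections within $6G$ of each other before time $\theta'$. The two blockades that they destroyed were created before $\theta'$, within $12G$ of each other. This contradicts the choice of $\theta'$.

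So four members of the train follow their virtual particles from time $\tau$, and they stay distinct until time $\theta\ge\tau+A/2$. Two of them coincide at time $\theta$. The other two coincide within a further time $12G$, so by (V3) they are at distance at most $C\sqrt G\log^2t$ at time $\theta$.

Condition on the process up to time $\tau$, and fix four particles. Until their first coincidence, their virtual particles can be realized as independent Poisson walks $y_1,\dots,y_4$. Condition also on $y_1,y_2,y_3$, which determine the time $\theta$ at which $y_1$ and $y_2$ coincide. If $\theta\ge\tau+A/2$, every value of $y_4(\theta)$ has probability at most $CA^{-1/2}$. So the event above has probability at most $C\sqrt{G/A}\,\log^2t$.

The mover $z_0$ belongs to a class of density at most $\mathtt p(s)$. There are $M$ choices of $\tau$, and at most $M^4$ choices of four particles among $z_0$ and the $M-1$ particles to its left. The density in question is therefore at most
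$$C\,\mathtt p(s)\,M^5\sqrt{G/A}\,\log^2t\le C\,\mathtt p(s)\,t^{11.5\delta-0.1}\log^2t\le C_\delta\,\mathtt p(s)/M.\qquad\blacksquare$$

**Proposition 4.8.** *For $t^{2/3}\le T\le t/100$, the movers that have type $\mathbf r$ throughout $[T,t]$ have density at most $C\sqrt T/t$. The same holds for type $\mathbf l$.*

*Proof.* Let $F$ be the event that some mover lies in $(3T,4T)$ at time $T$ and has type $\mathbf r$ throughout $[T,t/2]$. Let $F'$ be its mirror image.

On $\Omega_t$, such a mover lies in $(s+\frac32T,\,s+4T)$ at each time $s\in[T,t/2]$. It thus stays well to the right of the virtual $\mathbf r$ started from $-\frac12$ at time $0$. By (V2), $F$ agrees on $\Omega_t$ with an event that depends only on the differences and clocks in $(0,\infty)$. The same holds for $F'$ and $(-\infty,0)$. Hence
$$\mathbb P(F\cap F')\ge\mathbb P(F)^2-Ct^{-10}.$$

On $\Omega_t$, the event $F$ is incompatible with the translate of $F'$ by any integer in $[10T,t]$, because the two movers would cross. So the translates of $F\cap F'$ by the multiples of $\lceil10T\rceil$ in $[0,t]$ are disjoint on $\Omega_t$. It follows that $\mathbb P(F)\le C\sqrt{T/t}$.

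Now start a virtual $\mathbf r$ at time $t/2$ from every edge of $(t/2+T,\,t/2+4T)$. Let $V$ be the number of distinct positions that they occupy at time $t$. Two neighbors are still distinct with probability at most $Ct^{-1/2}$, so $\mathbb EV\le CTt^{-1/2}$. Moreover, $V$ is independent of $F$.

On $\Omega_t$, at most $V\mathbf 1_F$ movers lie in $(3T,4T)$ at time $T$ and have type $\mathbf r$ throughout $[T,t]$. Taking expectations and dividing by $T$ gives the result. $\blacksquare$

**Proof of Lemma 4.1.** Take $\delta,s,M$ as in Proposition 4.7. Let $B$ be $t^{1/2}$ or $t^{2/5}$, and let $D=s/(600MB)$. By Propositions 4.6 and 4.7 and their mirror images, every survivor outside the exceptional classes has a neighboring survivor that keeps its type throughout $[2s,t]$. Proposition 4.8 bounds the density of these. Enlarging the constant to cover bounded $t$, we obtain for all $t\ge1$
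$$\mathtt p(2t)\le C_\delta\Big(t^{-2\delta}\,\mathtt p(t^{1-\delta})+\frac{\mathtt r(t^{1-\delta})}B+Bt^{-1+5\delta}+t^{-1/2-\delta/2}\Big).\tag{3}$$

If $\mathtt p(t)\le Kt^{-\alpha'}$ with $\alpha'\le1$, then the first term in the bracket is at most $Kt^{-\alpha'-\delta}$. So if the other terms are at most $Kt^{-\alpha}$, where $K\ge1$ and $\alpha\le1$, finitely many iterations from $\alpha'=0$ give $\mathtt p(t)\le C_\delta Kt^{-\alpha}$.

First take $B=t^{1/2}$ and use $\mathtt r\le1$. Since $\delta$ is arbitrary, we get
$$\mathtt p(t)\le C_\varepsilon t^{-1/2+\varepsilon}\qquad\text{for every }\varepsilon>0.\tag{4}$$
Summing Proposition 4.5 over dyadic times then gives $\|w_t\|_*\le\sigma_0+Ct^{1/100}$. By (1),
$$\mathtt r(t)\le\mathbb E|\chi_t(e)|\le C(1+\sigma_0^2)\,t^{-3/10}.$$

Next take $\delta=\frac1{200}$ and $B=t^{2/5}$. The last three terms of (3) are then at most
$$C\big((1+\sigma_0^2)\,t^{-0.69}+t^{-0.575}+t^{-\alpha_0}\big).$$
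For $t\ge t_0:=(1+\sigma_0^2)^6$, this is at most $Ct^{-\alpha_0}$. For $t\le t_0$, inequality (4) with $\varepsilon=\frac1{1200}$ gives
$$\mathtt p(2t)\le Ct_0^{1/300}\,t^{-\alpha_0}=CK_0t^{-\alpha_0}.$$
Thus, for all $t\ge1$,
$$\mathtt p(2t)\le C\big(t^{-2\delta}\,\mathtt p(t^{1-\delta})+K_0t^{-\alpha_0}\big).$$
Iterating as before gives $\mathtt p(t)\le CK_0t^{-\alpha_0}$. The two bounds on $c_t$ follow by summing Proposition 4.5 over dyadic times. $\blacksquare$

Finally, when $\sigma>0$ blockades are plentiful enough to make long straight runs much rarer. This gives the sharp bound on $\mathtt p$.

**Proof of the upper bound in Theorem 1(ii).** Assume that $\sigma>0$. In this proof, constants written $C'$ may depend on $a$, $b$ and $M$.

Apply Proposition 4.6 with $s=t/2$, $B=t^{1/3}$ and $D=s/(600MB)$, where $M$ is a large fixed integer. Put $\Delta=t/(4M)$. Let $\nu(t)$ be the largest density, over $\tau\in[t/2,t-\Delta]$, of movers that have type $\mathbf l$ throughout $[\tau,\tau+\Delta]$. By Theorem 1(i), for large $t$,
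$$\mathtt p(2t)\le\tfrac18\,\mathtt p(t/2)+C't^{-2/3}+2M\nu(t).\tag{5}$$
Since $4^{2/3}<8$, it suffices to show that $\nu(t)\le C't^{-2/3}$.

Fix $\tau$, and let $S$ be the event that such a mover lies in $[0,\Delta/10]$ at time $\tau$. Put $T=t^{0.999}$, and let $N^*$ be the number of movers in $[-4t,4t]$ at time $T$. By Lemma 4.1 and Proposition 4.4, every $L^k$ norm of $N^*$ is $O(t^{0.4985})$, whereas $\sqrt T=t^{0.4995}$. So for large $t$,
$$\mathbb P\big(N^*>\sigma\sqrt T/100\big)\le t^{-1}.$$

On $S\cap\Omega_t$, the mover sweeps across $J=[-\Delta/2,0]$. Hence every blockade in $J$ at time $\tau+\Delta$ was created after time $T$. Each meeting uses two movers, so
$$\sum_{e\in J}|\chi_{\tau+\Delta}(e)|\le N^*,\qquad\sum_{e\in J}|c_{\tau+\Delta}(e)-c_T(e)|\le N^*.\tag{6}$$

Choose $\lceil\log^2t\rceil$ intervals of length $\lceil T\rceil$ in $J$, at mutual distances at least $10T$. By Lemma 4.3(i), the increment of $W_T$ over each of them has absolute value at least $\sigma\sqrt T/2$ with probability at least $\frac12$. By (V2), these absolute values agree with independent variables outside an exponentially unlikely event. So, with probability at least $1-t^{-1}$, one of the increments is this large.

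Recall that $\chi=w+\nabla v$. If one increment is this large, (6) holds, and $N^*\le\sigma\sqrt T/100$, then $|v_{\tau+\Delta}|\ge\sigma\sqrt T/5$ at an endpoint of that interval. By (1) and Chebyshev's inequality,
$$\mathbb P(S)\le C'\,\frac{t^{2/3}\log^2t}T+C't^{-1}\le C't^{-0.33}.$$

By Hölder's inequality and Proposition 4.4, the expected number of such movers in $[0,\Delta/10]$ is at most
$$\|N_\tau\|_3\,\mathbb P(S)^{2/3}\le C't^{0.5-0.22}.$$
Hence $\nu(t)\le C't^{-0.72}$, and (5) gives $\mathtt p(t)\le C't^{-2/3}$. $\blacksquare$
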